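\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assm}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\title[A short proof of the LAP]{A short proof of the limiting amplitude
principle for the wave equation with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the quantitative limiting amplitude principle (LAP)
of Arnold, Geevers, Perugia and Ponomarev. The error is expressed exactly in
terms of one wave with compactly supported data. The decay of this wave is
then proved directly in the time domain, with no resolvent estimate and no
appeal to a local energy decay theorem. The argument also improves the rates:
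it removes the logarithm in dimension 2 and gives exponential convergence in
dimension 3.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A medium that starts at rest and is driven at a fixed frequency should settle
into an oscillation whose amplitude is the outgoing solution of the Helmholtz
equation. This is the limiting amplitude principle (LAP). The speed of the
convergence determines how long a time-domain Helmholtz solver has to run.
With this application in mind, Arnold, Geevers, Perugia and Ponomarev
\cite{AGPP} proved the LAP with rates for variable coefficients in dimensions
1, 2 and 3. The purpose of this paper is to prove their theorems by a much
shorter argument.
\medskip

{\bf Main results.} Let $\omega>0$ and
$P:=-\beta^{-1}\nabla\cdot(\alpha\nabla\,\cdot\,)$. We compare the solution
$U\in H^2_{loc}(\R^d)$ of
\begin{equation}\label{eq:helm}
(P-\omega^2)U=F,\qquad
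\lim_{|x|\to\infty}|x|^{\frac{d-1}{2}}
\Big(\partial_{|x|}U-i\omega\sqrt{\beta_0/\alpha_0}\,U\Big)=0,
\end{equation}
with the solution $u$ of
\begin{equation}\label{eq:wave}
\partial_t^2u+Pu=e^{-i\omega t}F,\qquad u(0)=\partial_tu(0)=0.
\end{equation}
The hypotheses are those of \cite{AGPP}.

\begin{assm}[coefficients]\label{a:coef}
The functions $\alpha,\beta$ are real, bounded below by a positive constant,
and equal to constants $\alpha_0,\beta_0$ outside a bounded domain
$\Omega_{in}$. They belong to $C^\infty(\R^d)$ if $d\ge2$, and to
$W^{1,\infty}(\R)$ if $d=1$.
\end{assm}

\begin{assm}[nontrapping]\label{a:trap}
Along every trajectory of the Hamiltonian $H(q,p):=\alpha(q)|p|^2-\beta(q)$
that lies in $\{H=0\}$, we have $|q|\to\infty$ in forward time.
\end{assm}

\begin{assm}[source]\label{a:src}
The function $F\in L^2(\R^d)$ is supported in $\Omega_{in}$.
\end{assm}

Write $W(t):=u(t)-e^{-i\omega t}U$, so that
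$\partial_tW=\partial_tu+i\omega e^{-i\omega t}U$. Let $\Omega\subset\R^d$ be
any bounded domain. The constants in the next two theorems do not depend on
$F$ or $t$.

\begin{thm}\label{thm:main}
Let $d\ge2$. Under Assumptions \ref{a:coef}--\ref{a:src},
\[
\|W(t)\|_{H^2(\Omega)}+\|\partial_tW(t)\|_{L^2(\Omega)}
\le C(1+t)^{1-d}\,\|F\|_{L^2},\qquad t\ge0.
\]
If $d$ is odd, $(1+t)^{1-d}$ can be replaced by $e^{-\Lambda t}$ for some
$\Lambda>0$.
\end{thm}

\begin{thm}\label{thm:1D}
Let $d=1$. Under Assumptions \ref{a:coef} and \ref{a:src},
\[
\|W(t)-U_\infty\|_{H^2(\Omega)}+\|\partial_tW(t)\|_{L^2(\Omega)}
\le Ce^{-\Lambda t}\,\|F\|_{L^2},\qquad t\ge0,
\]
where $\Lambda>0$ depends only on $\alpha,\beta$, and
\begin{equation}\label{eq:Uinf}
U_\infty:=\frac{1}{2i\omega\sqrt{\alpha_0\beta_0}}\int_{\R}\beta F\,dx .
\end{equation}
\end{thm}

These statements contain the two main theorems of \cite{AGPP}. There, $W$ is
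measured in $H^1(\Omega)$, and the rates for $d=1,2,3$ are $e^{-\Lambda t}$,
$t^{-1}\log t$ and $t^{-1}$. Exponential convergence for $d=3$ is suggested
there on the basis of earlier work and numerical experiments.
\medskip

{\bf Previous results on the LAP.} The history of the LAP is surveyed in
\cite{AGPP}. The proof given there treats $W$ as a solution of a Cauchy
problem whose data have infinite energy. For $d=2,3$, it splits $W$ into four
waves and uses far-field expansions and a long analysis of oscillatory
integrals. It also imports two decay theorems: that of Bouclet and Burq
\cite{BB}, which rests on Mourre theory at low frequencies, and a
one-dimensional one \cite{AGPP1}.

Deriving the LAP from the local decay of waves is an old idea; see Morawetz
\cite{Mor62}. The standard route to sharp decay rates is Vainberg's
\cite{Vai}; see also \cite{Vod,CDY}. One continues the resolvent
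meromorphically, bounds it at high frequencies, expands it at zero, and
deforms a contour. Our proof needs none of these steps. It has two parts.
\begin{itemize}
\item The error $W$ is an explicit expression in the single wave with data
$(0,F)$. A reader who grants the two theorems imported by \cite{AGPP} needs
only this part, Section~\ref{sec:LAP}, to recover all the results stated
there on the LAP.
\item We prove the decay of that wave. For $d\ge2$, we compare it with the
free wave that has the same state at a late time $T$. This gives a convolution
equation whose kernel is small in $L^1$ for a suitable $T$. The kernel decays
like $t^{-d-1}$, even for $d=2$, because $P+\Delta$ annihilates constants
(after the normalisation below). For $d=1$, one multiplier suffices.
\end{itemize}

The decay estimates themselves are known, and several ingredients of our proof
have predecessors. Restarting with a free wave is Morawetz's device
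\cite{Mor66}, used by her together with Huygens' principle. A convolution
equation with a smoothing kernel underlies Vainberg's parametrix \cite{Vai}.
Compactness and weak decay are combined in \cite{LP,Mel,BP}. The
one-dimensional argument is the perturbed energy method \cite{KZ}, and is
close in spirit to the weighted energies of \cite{AGPP1}; see \cite{DS} for
coefficients of bounded variation. What we add is the way the convolution
equation is closed, which yields the sharp rate in even dimensions without any
low-frequency analysis.
\medskip

{\bf Outline.} Section~\ref{sec:decay} states the two decay results and lists
the classical facts that we use. Section~\ref{sec:LAP} deduces Theorems
\ref{thm:main} and \ref{thm:1D}. The decay results are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:conc} contains closing remarks.

\section{Time-decay results}\label{sec:decay}

Rescale $x$ by the factor $\sqrt{\alpha_0/\beta_0}$, and divide $\alpha$ by
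$\alpha_0$ and $\beta$ by $\beta_0$. This preserves both problems, the
assumptions and the value of \eqref{eq:Uinf}. We may therefore take
$\alpha_0=\beta_0=1$. The operator
\[
V:=-\Delta-P=(\alpha/\beta-1)\Delta+\beta^{-1}\nabla\alpha\cdot\nabla
\]
has coefficients supported in $\overline{\Omega_{in}}$, and it annihilates
constants. Throughout, $B=\{|x|<R\}$ is any ball containing
$\overline{\Omega_{in}}\cup\overline\Omega$.

The operator $P$ is self-adjoint and nonnegative in $L^2(\beta\,dx)$, with
domain $H^2(\R^d)$. Put
\[
A:=\sqrt P,\qquad S(t):=\frac{\sin(tA)}{A},\qquad
S_0(t):=\frac{\sin(t\sqrt{-\Delta})}{\sqrt{-\Delta}} .
\]
Then $\|Aw\|_{L^2}$ is comparable to $\|\nabla w\|_{L^2}$. The function
$v(t):=S(t)F$ solves $\partial_t^2v+Pv=0$ with data $(0,F)$. In the next two
propositions, $F$ is any $L^2$ function supported in $\overline B$.

\begin{prop}\label{p:dec}
Let $d\ge2$. Under Assumptions \ref{a:coef} and \ref{a:trap},
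\[
\|\partial_t^kv(t)\|_{L^2(B)}\le C(1+t)^{1-d-k}\,\|F\|_{L^2},
\qquad k=0,1,\quad t\ge0 .
\]
If $d$ is odd, $(1+t)^{1-d-k}$ can be replaced by $e^{-\Lambda t}$ for some
$\Lambda>0$.
\end{prop}

\begin{prop}\label{p:1D}
Let $d=1$ and $v_\infty:=\frac12\int\beta F\,dx$. Under Assumption
\ref{a:coef}, there is $\Lambda=\Lambda(\alpha,\beta)>0$ such that
\[
\|v(t)-v_\infty\|_{L^2(B)}+\|\partial_tv(t)\|_{L^2(B)}
\le Ce^{-\Lambda t}\,\|F\|_{L^2},\qquad t\ge0 .
\]
\end{prop}

Besides the spectral theorem, Duhamel's formula, finite speed of propagation
and the explicit free fundamental solutions, we use four classical facts. None
of them involves a rate of decay.

\begin{itemize}
\item[(E)] \emph{Elliptic regularity} \cite[Ch.~8]{GT}. If $B'\Subset B$ is
open, then
\[
\|w\|_{H^{m+2}(B')}\le C\big(\|Pw\|_{H^m(B)}+\|w\|_{L^2(B)}\big).
\]
Also, the domain of $A^{m+2}$ is $H^{m+2}(\R^d)$. Here $m\ge0$ is any integer
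if the coefficients are smooth, and $m=0$ if they are Lipschitz.

\item[(U)] \emph{Rellich's lemma and unique continuation} \cite{Rel,Aro}. Let
$\lambda>0$ and $(P-\lambda^2)w=0$ in $\R^d$. If $w\in L^2$, or if $w$
satisfies the radiation condition at frequency $\lambda$, then $w=0$. (For
$d=1$ this is elementary.) Hence \eqref{eq:helm} has at most one solution.
Since $Aw=0$ forces $\nabla w=0$, it also follows that $A$ has no eigenvalues.

\item[(P)] \emph{Propagation of singularities}
\cite[Thms.~8.3.1 and 26.1.1]{Hor}. Let $Q$ be a differential operator with
smooth coefficients and real principal symbol. If $Qw=0$, the wave front set
of $w$ is a union of maximal null bicharacteristics of $Q$.

\item[(W)] \emph{Wiener's theorem} \cite[Thm.~XI.114]{RS}. If $\mu$ is a finite
complex measure on $\R$ without atoms, then
$T^{-1}\int_0^T|\hat\mu(t)|^2dt\to0$ as $T\to\infty$.
\end{itemize}

\section{Proof of the LAP (Theorems \ref{thm:main} and \ref{thm:1D})}
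\label{sec:LAP}

All dimensions are treated together. For $d\ge2$, set $v_\infty=U_\infty=0$,
so that $U_\infty=v_\infty/(i\omega)$ in every case. By Propositions
\ref{p:dec} and \ref{p:1D}, $\|\partial_tv(t)\|_{L^2(B)}$ is integrable over
$(0,\infty)$ for every $B$.

\subsection{Step 1: A formula for the amplitude}
For $z=\omega+i\varepsilon$ with $\varepsilon\ge0$, define
\[
U_z:=\frac iz\int_0^\infty e^{izs}\,\partial_tv(s)\,ds\ \in L^2_{loc}(\R^d).
\]
We claim that $U_\omega=U$. Since $\partial_tv(s)=\cos(sA)F$, the spectral
theorem gives $U_z=(P-z^2)^{-1}F$ for $\varepsilon>0$. As $\varepsilon\to0$,
dominated convergence gives $U_z\to U_\omega$ in $L^2_{loc}$. Then
$PU_z=F+z^2U_z$ converges in $L^2_{loc}$ too. By (E), $U_z\to U_\omega$ in
$H^2_{loc}$, and $(P-\omega^2)U_\omega=F$.

For $\varepsilon>0$ we have $(-\Delta-z^2)U_z=F+VU_z$. Hence
$U_z=G_z*(F+VU_z)$, where $G_z$ is the outgoing fundamental solution of
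$-\Delta-z^2$. The densities $F+VU_z$ are supported in $B$ and converge in
$L^2$, while $G_z\to G_\omega$ in $L^1_{loc}$. So
$U_\omega=G_\omega*(F+VU_\omega)$, and this function satisfies the radiation
condition. By (U), it is the unique solution $U$ of \eqref{eq:helm}.

\subsection{Step 2: A formula for the error}
Duhamel's formula reads $u(t)=\int_0^te^{i\omega(s-t)}v(s)\,ds$. As $v(0)=0$,
we get
\[
\partial_tu+i\omega u=v,\qquad
\partial_tu(t)=\int_0^te^{i\omega(s-t)}\,\partial_tv(s)\,ds .
\]
By Step 1,
$i\omega e^{-i\omega t}U=-\int_0^\infty e^{i\omega(s-t)}\partial_tv(s)\,ds$.
Therefore
\begin{equation}\label{eq:error}
\partial_tW(t)=-\int_t^\infty e^{i\omega(s-t)}\,\partial_tv(s)\,ds,
\qquad
W-U_\infty=\frac{v-v_\infty-\partial_tW}{i\omega}.
\end{equation}
Moreover, $P(W-U_\infty)=-\partial_t^2W=i\omega\,\partial_tW-\partial_tv$.
Using (E) with $m=0$, we conclude that
\begin{multline*}
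\|W(t)-U_\infty\|_{H^2(\Omega)}+\|\partial_tW(t)\|_{L^2(\Omega)}\\
\le C\Big(\|v(t)-v_\infty\|_{L^2(B)}+\|\partial_tv(t)\|_{L^2(B)}
+\int_t^\infty\|\partial_tv(s)\|_{L^2(B)}\,ds\Big).
\end{multline*}
Inserting Propositions \ref{p:dec} and \ref{p:1D} proves both theorems. \qed

\section{Proofs of the time-decay results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{p:dec}}
Let $H^j_B$ be the space of elements of $H^j(\R^d)$ supported in
$\overline B$. Let $\|\cdot\|_{j\to m}$ be the operator norm from $H^j_B$ to
$H^m(B)$. The operator $V$ maps $H^{m+2}(B)$ boundedly into $H^m_B$ for
$m\ge-1$. Integrals of operators are taken in the strong sense.

\medskip
\underline{The free wave.}
The operators $S_0(t):H^j\to H^{j+1}$ and $\partial_tS_0(t):H^j\to H^j$ are
bounded, locally uniformly in $t$. Inside the light cone, the kernel of
$S_0(t)$ is
\[
c_d\,\big(t^2-|x-y|^2\big)^{\frac{1-d}{2}},\qquad
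\text{with $c_d=0$ for odd $d\ge3$}.
\]
Put $\ell:=2R+1$. For $t\ge\ell$ and $x,y$ near $\overline B$, every spatial
derivative of this kernel of positive order is $O(t^{-1-d})$. Since $V$ has no
term of order zero, we obtain, for $k=0,1$,
\begin{equation}\label{eq:free1}
\|\partial_t^kS_0(t)\|_{-1\to0}\le Ct^{1-d-k},\qquad
\|VS_0(t)\|_{-1\to5}\le Ct^{-1-d},\qquad t\ge\ell .
\end{equation}
These norms vanish if $d$ is odd. Including bounded times, we also have
\begin{equation}\label{eq:free2}
\|VS_0(t)\|_{1\to0}\le C(1+t)^{-1-d},\qquad t\ge0 .
\end{equation}

\medskip
\underline{Two qualitative properties of $S(t)$.}

\begin{lem}\label{l:smooth}
There is $T_0>0$ such that $v$ is smooth near
$[T_0,\infty)\times\overline B$ for every $F\in H^0_B$. For each $m$, the norm
$\|S(t)\|_{0\to m}$ is locally bounded on $[T_0,\infty)$.
\end{lem}

\begin{proof}
Since $H=\beta\,(\frac\alpha\beta|p|^2-1)$, the null bicharacteristics of
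$\partial_t^2+P$, parametrised by $t$, project to the rays $q$ of Assumption
\ref{a:trap}, up to a change of parameter. Every ray that is in $\overline B$
at $t=0$ is therefore outside $\overline B$ at some later time. It never
returns, because it is then a straight line and $\overline B$ is convex. Being
outside $\overline B$ at a given time is an open condition on the initial
point, and the set $\{q\in\overline B,\ H=0\}$ is compact. So all these rays
are outside $\overline B$ for $t\ge T_0$, with a common $T_0$.

By finite speed of propagation, the function $v$, defined for all $t\in\R$,
vanishes near $(0,x)$ whenever $x\notin\overline B$. By (P), its singularities
lie on the rays just considered. This proves smoothness. The closed graph
theorem, applied to $F\mapsto v\in C^m([T_0,T]\times\overline B)$, gives the
bounds.
\end{proof}

Say that a function $f\ge0$ on $[0,\infty)$ has \emph{mean zero} if
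$T^{-1}\int_0^Tf\to0$ as $T\to\infty$. Integrable functions and functions
tending to zero have this property. It is preserved by sums, and by
convolution with any $0\le g\in L^1(0,\infty)$, because
$\int_0^Tf*g\le\|g\|_{L^1}\int_0^Tf$. It implies
$\liminf_{t\to\infty}f(t)=0$.

\begin{lem}\label{l:mean}
The function $\psi(t):=\|VS(t)\|_{5\to1}$ has mean zero.
\end{lem}

\begin{proof}
This is the usual RAGE argument. Let $w\in H^5(\R^d)$. Apply (E) and
Poincar\'e's inequality to $w$ minus its average over $B$. Since $V$ and $P$
annihilate constants, this gives
\[
\|Vw\|_{H^2}\le C\big(\|Pw\|_{H^2}+\|\nabla w\|_{L^2}\big)
\le C\|A(1+P)^2w\|_{L^2},
\]
where the last step uses the spectral theorem. Thus $A(1+P)^2w\mapsto Vw$
extends to a bounded operator $K_1:L^2\to H^2_B$, which is compact into
$H^1_B$. The operator $K_2:=(1+P)^2:H^5_B\to L^2$ is also compact, and
\[
VS(t)=K_1\sin(tA)K_2\qquad\text{on }H^5_B .
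\]
Approximating $K_1,K_2$ in norm by operators of finite rank, we only need to
show that $|\langle\sin(tA)a,b\rangle|$ has mean zero for all $a,b\in L^2$.
By (U), the spectral measures of $A$ have no atoms. So this follows from (W)
and the Cauchy--Schwarz inequality.
\end{proof}

\medskip
\underline{Restarting at time $T$.}
Since $(\partial_t^2-\Delta)v=Vv$, Duhamel's formula gives
$S(t)=S_0(t)+\int_0^tS_0(t-s)VS(s)\,ds$. For $t\ge T\ge T_0$, we cut off this
integral at $T$ and define
\begin{align}
Z_T(t)&:=S_0(t)+\int_0^TS_0(t-s)VS(s)\,ds\label{eq:Z1}\\
&\phantom{:}=S(t)-\int_T^tS_0(t-s)VS(s)\,ds.\label{eq:Z2}
\end{align}
Then $Z_T(t)F$ is the free wave that has the same Cauchy data as $v$ at time
$T$. For $k=0,1$, it satisfies
\begin{equation}\label{eq:Zbound}
\|\partial_t^kZ_T(t)\|_{0\to0}\le C_T\,t^{1-d-k},\qquad
\|VZ_T(t)\|_{0\to5}\le C_T\,t^{-1-d},\qquad t\ge T .
\end{equation}
For $T\le t\le T+\ell$, this follows from \eqref{eq:Z2} and Lemma
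\ref{l:smooth} with $m=8$. For $t\ge T+\ell$, it follows from \eqref{eq:Z1}
and \eqref{eq:free1}, since $VS(s):H^0_B\to H^{-1}_B$ is bounded uniformly for
$0\le s\le T$. If $d$ is odd, the norms in \eqref{eq:Zbound} vanish for
$t\ge T+\ell$.

The difference $w:=v-Z_TF$ has zero Cauchy data at time $T$ and solves
$(\partial_t^2+P)w=VZ_TF$. By \eqref{eq:Z2} and Lemma \ref{l:smooth}, this
source is continuous in $t$ with values in $H^5_B$. Duhamel's formula for $P$
yields the convolution equation
\begin{equation}\label{eq:conv}
S(t)=Z_T(t)+\int_T^tS(t-s)\,VZ_T(s)\,ds,\qquad t\ge T .
\end{equation}
The key point is that its kernel can be made small.

\begin{lem}\label{l:small}
The function $\theta(T):=\int_T^\infty\|VZ_T(t)\|_{0\to0}\,dt$ satisfies
$\liminf_{T\to\infty}\theta(T)=0$.
\end{lem}

\begin{proof}
For $t\ge T_0$, let $f(t):=\|VS(t)\|_{0\to1}$ and
$g(t):=\|VZ_{T_0}(t)\|_{0\to5}$. Set $f=g=0$ for $t<T_0$. By
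\eqref{eq:Zbound}, $g\in L^1$. Applying $V$ to \eqref{eq:conv} with $T=T_0$
gives $f\le g+\psi*g$. So $f$ has mean zero by Lemma \ref{l:mean}.

By \eqref{eq:Z1},
$Z_T(t)=Z_{T_0}(t)+\int_{T_0}^TS_0(t-s)VS(s)\,ds$ for $t\ge T$. Apply $V$, use
\eqref{eq:free2}, and integrate over $t\ge T$. This gives
\[
\theta(T)\le\int_T^\infty g(t)\,dt+C\int_0^T(1+T-s)^{-d}f(s)\,ds ,
\]
with $C$ independent of $T$. As $(1+t)^{-d}$ is integrable, the right-hand
side has mean zero as a function of $T$.
\end{proof}

\medskip
\underline{Conclusion.}
Fix $T$ with $\theta:=\theta(T)\le2^{-d-1}$. Let $k\in\{0,1\}$, and put
\[
p:=d-1+k\le d,\qquad \phi(t):=\|\partial_t^kS(t)\|_{0\to0}.
\]
The spectral theorem gives $\phi(t)\le Ct^{1-k}$. From \eqref{eq:conv},
differentiated in $t$ if $k=1$ (note that $S(0)=0$), we obtain
\begin{equation}\label{eq:ineq}
\phi(t)\le\|\partial_t^kZ_T(t)\|_{0\to0}
+\int_T^t\phi(t-s)\,\|VZ_T(s)\|_{0\to0}\,ds,\qquad t\ge T .
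\end{equation}
Let $t\ge2T$. By \eqref{eq:Zbound}, the range $s\ge t/2$ contributes at most
$Ct^{1-k}t^{-d}=Ct^{-p}$. Hence
\[
\phi(t)\le Ct^{-p}+\theta\sup_{t/2\le s\le t}\phi(s).
\]
Since $\phi$ is bounded on $[0,2T]$, the finite quantity
$M(t):=\sup_{s\le t}(1+s)^p\phi(s)$ satisfies
\[
M(t)\le C+2^p\theta M(t)\le C+\tfrac12M(t),\qquad t\ge0 .
\]
Thus $M\le2C$, which is the algebraic estimate.

If $d$ is odd, put $L:=T+\ell$. For $t\ge L$, inequality \eqref{eq:ineq} gives
$\phi(t)\le\theta\sup_{t-L\le s\le t}\phi(s)$. The same argument now applies
with the weight $e^{\Lambda s}$, where $e^{\Lambda L}=2$, in place of
$(1+s)^p$. \qed

\subsection{Proof of Proposition \ref{p:1D}}
By density, we may take $F\in C_c^\infty(B)$. Then $v$ belongs to
$C(H^2)\cap C^1(H^1)\cap C^2(L^2)$, which justifies the computations below.
Fix $a>0$, depending only on $\alpha,\beta$, such that $\alpha=\beta=1$ for
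$|x|\ge a$. We may assume $R\ge a$. For $\pm x\ge a$, the quantity
$v_t\pm v_x$ is constant along incoming characteristics, and so equals
$F(x\pm t)$. Therefore
\begin{equation}\label{eq:out}
v_t\pm v_x=0\quad\text{for }\pm x\ge a,\quad
\text{provided that $t\ge R$ or $|x|\ge R$}.
\end{equation}

Let $\gamma:=1+\|\alpha'/\alpha\|_{L^\infty}+\|\beta'/\beta\|_{L^\infty}$ and
$m(x):=\sinh(\gamma x)$. Define
\[
E_r:=\frac12\int_{-r}^r\big(\beta|v_t|^2+\alpha|v_x|^2\big)\,dx,\qquad
J:=\operatorname{Re}\int_{-a}^am\,\beta\,v_x\overline{v_t}\,dx,
\]
and $b(t):=|v_t(a,t)|^2+|v_t(-a,t)|^2$. For $t\ge R$, the equation
$\beta v_{tt}=(\alpha v_x)_x$, integration by parts and \eqref{eq:out} give
$E_a'=-b$ and
\[
J'=m(a)\,b-\frac12\int_{-a}^a
\Big[\Big(m'+m\frac{\beta'}{\beta}\Big)\beta|v_t|^2
+\Big(m'-m\frac{\alpha'}{\alpha}\Big)\alpha|v_x|^2\Big]dx
\le m(a)\,b-E_a .
\]
Here we used $m'-(\gamma-1)|m|\ge1$. Also $|J|\le NE_a$, where
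$N:=m(a)\|\sqrt{\beta/\alpha}\|_{L^\infty}\ge m(a)$. Hence
$\mathcal L:=2NE_a+J$ satisfies
\[
NE_a\le\mathcal L\le3NE_a,\qquad
\mathcal L'\le-E_a\le-\frac{\mathcal L}{3N}\qquad(t\ge R).
\]
The total energy is conserved and equals $\frac12\int\beta|F|^2dx$. So
$E_a(t)\le Ce^{-2\Lambda t}\|F\|_{L^2}^2$, with $\Lambda:=1/(6N)$.

By \eqref{eq:out}, for $t\ge R$ the energy in $\{|x|>a\}$ moves outwards with
unit speed. Conservation of energy then gives $E_R(t+R-a)=E_a(t)$.
Consequently,
\begin{equation}\label{eq:ER}
E_R(t)\le Ce^{-2\Lambda t}\|F\|_{L^2}^2,\qquad t\ge0 .
\end{equation}
Finally, \eqref{eq:out} at $x=\pm R$ shows that the left-hand side of
\[
\int_{-R}^R\beta v_t\,dx+v(R,t)+v(-R,t)=2v_\infty
\]
is constant in $t$, and the identity holds at $t=0$. Both the integral and the
oscillation of $v(\cdot,t)$ on $[-R,R]$ are at most $CE_R^{1/2}$. Thus
$|v-v_\infty|\le CE_R^{1/2}$ on $B$, and \eqref{eq:ER} completes the proof.
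\qed

\section{Conclusions and outlook}\label{sec:conc}

The quantitative LAP follows from the identities \eqref{eq:error} and
\eqref{eq:conv}, together with one multiplier in dimension 1. The nontrapping
assumption enters only through Lemma \ref{l:smooth}.

The rate $t^{-1}$ for $d=2$ cannot be improved. Indeed, for $\alpha=\beta=1$,
the free kernel gives $v=(2\pi t)^{-1}\int F\,dx+O(t^{-3})$ and
$\partial_t^kv=O(t^{-1-k})$ on bounded sets. One integration by parts in
\eqref{eq:error} then gives $W=(2\pi i\omega t)^{-1}\int F\,dx+O(t^{-2})$.

For $d=1$ the exponent $\Lambda$ is explicit. For $d\ge2$ the constants are
not, because the restart time $T$ comes from a compactness argument. A bound
for $T$ in terms of the coefficients would be useful in numerical
applications.

\begin{thebibliography}{99}

\bibitem{AGPP} A.~Arnold, S.~Geevers, I.~Perugia, D.~Ponomarev,
\emph{On the limiting amplitude principle for the wave equation with variable
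coefficients}, arXiv:2202.10105.

\bibitem{AGPP1} A.~Arnold, S.~Geevers, I.~Perugia, D.~Ponomarev,
\emph{On the exponential time-decay for the one-dimensional wave equation with
variable coefficients}, arXiv:2201.04379.

\bibitem{Aro} N.~Aronszajn, \emph{A unique continuation theorem for solutions
of elliptic partial differential equations or inequalities of second order},
J. Math. Pures Appl. 36 (1957), 235--249.

\bibitem{BP} A.~Bachelot, V.~Petkov, \emph{Existence des op\'erateurs d'ondes
pour les syst\`emes hyperboliques avec un potentiel p\'eriodique en temps},
Ann. Inst. H. Poincar\'e Phys. Th\'eor. 47 (1987), 383--428.

\bibitem{BB} J.-M.~Bouclet, N.~Burq, \emph{Sharp resolvent and time-decay
estimates for dispersive equations on asymptotically Euclidean backgrounds},
Duke Math. J. 170 (2021); arXiv:1810.01711.

\bibitem{CDY} T.~J.~Christiansen, K.~Datchev, M.~Yang, \emph{From resolvent
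expansions at zero to long time wave expansions}, arXiv:2408.03234.

\bibitem{DS} K.~Datchev, J.~Shapiro, \emph{Exponential time-decay for a one
dimensional wave equation with coefficients of bounded variation},
arXiv:2211.00196.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Hor} L.~H\"ormander, \emph{The Analysis of Linear Partial
Differential Operators I, IV}, Springer, 1983, 1985.

\bibitem{KZ} V.~Komornik, E.~Zuazua, \emph{A direct method for the boundary
stabilization of the wave equation}, J. Math. Pures Appl. 69 (1990), 33--54.

\bibitem{LP} P.~D.~Lax, R.~S.~Phillips, \emph{Scattering Theory}, Academic
Press, 1967.

\bibitem{Mel} R.~B.~Melrose, \emph{Singularities and energy decay in
acoustical scattering}, Duke Math. J. 46 (1979), 43--59.

\bibitem{Mor62} C.~S.~Morawetz, \emph{The limiting amplitude principle},
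Comm. Pure Appl. Math. 15 (1962), 349--361.

\bibitem{Mor66} C.~S.~Morawetz, \emph{Exponential decay of solutions of the
wave equation}, Comm. Pure Appl. Math. 19 (1966), 439--444.

\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics
III: Scattering Theory}, Academic Press, 1979.

\bibitem{Rel} F.~Rellich, \emph{\"Uber das asymptotische Verhalten der
L\"osungen von $\Delta u+\lambda u=0$ in unendlichen Gebieten},
Jahresber. Deutsch. Math.-Verein. 53 (1943), 57--65.

\bibitem{Vai} B.~R.~Vainberg, \emph{Asymptotic Methods in Equations of
Mathematical Physics}, Gordon and Breach, 1989.

\bibitem{Vod} G.~Vodev, \emph{On the uniform decay of the local energy},
Serdica Math. J. 25 (1999), 191--206.

\end{thebibliography}

\end{document}
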